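# Tame and wild refinement monoids without prime elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Goodearl showed that tame refinement monoids are separative and unperforated and have Riesz interpolation. They also constructed two wild refinement monoids that are nevertheless separative and unperforated. Their proof of the first result quotes Brookfield's theory of primely generated monoids. We give a short proof from the definitions, in which two choices of a minimal element replace that theory. We also give concrete models of the two wild monoids, from which their stated properties can be read off. The proofs use no results from the literature.

## 1. Introduction

### Definitions

All monoids are commutative. Write $\mathbb Z^+=\{0,1,\dots\}$ and $\mathbb N=\{1,2,\dots\}$. In a monoid, $a\le b$ means that $a+c=b$ for some $c$. This is only a preorder.

A *refinement monoid* is one in which every equation $a_1+a_2=b_1+b_2$ has a *refinement*: a $2\times2$ matrix with row sums $a_1,a_2$ and column sums $b_1,b_2$. It is *tame* if it is a direct limit of finitely generated refinement monoids, and *wild* otherwise. A monoid is

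- *separative* if $2a=a+b=2b$ implies $a=b$;
- *unperforated* if $na\le nb$ with $n\in\mathbb N$ implies $a\le b$;
- *stably finite* if $a+x=a$ implies $x=0$;
- *conical* if $a+b=0$ implies $a=b=0$;
- *antisymmetric* if $a\le b\le a$ implies $a=b$;
- *archimedean* if $na\le b$ for all $n\in\mathbb N$ implies that $a$ is invertible.

It has *Riesz interpolation* if, whenever $a_i\le b_j$ for $i,j=1,2$, some $s$ satisfies $a_i\le s\le b_j$ for all $i,j$. An *o-ideal* is a submonoid $J$ that is closed downwards under $\le$. The quotient by $J$ identifies $a$ and $b$ when $a+x=b+y$ for some $x,y\in J$.

### The theorems

The paper [AG] has two main results, and we prove both in full. Numbering refers to its arXiv version.

**Theorem A** ([AG, Theorems 2.3 and 2.12]). *Every tame refinement monoid is separative, is unperforated, and has Riesz interpolation. If it is stably finite, then it is cancellative.*

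Let $\mathcal M$ be the monoid with generators $x_n,y_n,z_n,a_{n+1}$ $(n\ge0)$ and relations
$$x_0+y_0=x_0+z_0,\qquad x_n=x_{n+1}+y_{n+1}=x_{n+1}+z_{n+1},$$
$$y_n=y_{n+1}+a_{n+1},\qquad z_n=z_{n+1}+a_{n+1}.$$
Let $\overline{\mathcal M}$ be the monoid with generators $\bar y,\bar z,\bar x_n$ $(n\ge 0)$ and relations
$$\bar x_0+\bar y=\bar x_0+\bar z,\qquad \bar x_n=\bar x_{n+1}+\bar y=\bar x_{n+1}+\bar z.$$

**Theorem B** ([AG, Theorem 4.15]). *The monoids $\mathcal M$ and $\overline{\mathcal M}$ are wild refinement monoids. They are conical, stably finite, antisymmetric, separative and unperforated. The monoid $\mathcal M$ is archimedean, and $\overline{\mathcal M}$ is not. There are o-ideals $J_1\subset J_2$ of $\mathcal M$ with*
$$J_1\cong(\mathbb Z^+)^{(\mathbb N)},\qquad J_2/J_1\cong(\mathbb Z^+)^2,\qquad \mathcal M/J_2\cong\mathbb Z^+,\qquad \mathcal M/J_1\cong\overline{\mathcal M}.$$
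*Moreover, $\overline{\mathcal M}$ has an o-ideal isomorphic to $(\mathbb Z^+)^2$ with quotient $\mathbb Z^+$.*

### Previous proofs

The substance of Theorem A is the finitely generated case, which is due to Brookfield. The proof in [AG] quotes the following results.

1. Finitely generated refinement monoids are generated by prime elements [B2, Corollary 6.8].
2. Primely generated refinement monoids are separative and unperforated [B2, Theorem 4.5 and Corollary 5.11].
3. Interpolation follows from [B1, Propositions 9.15 and 11.8].
4. The stably finite case uses item 1, [APW, Lemma 2.1], and a criterion for tameness based on [GPW].

The later structure theorem of Ara and Pardo [AP] itself relies on Brookfield's results. The 2026 account [ABCPV] still quotes [AG] and [B2] for these properties. I know of no earlier complete proof that avoids prime elements.

For Theorem B, [AG] solves the two word problems with six auxiliary homomorphisms. It then proves refinement and unperforation by case analysis on coefficients. It also notes that refinement follows from the theory of resolutions of separated graphs.

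### What is new

The theorems are known, and the contribution is their proofs.

For Theorem A, the main step is a direct construction of least differences by a minimality argument (Lemma 2). Least differences give joins compatible with addition, and these give both interpolation and unperforation. Prime generation and the study of prime decompositions are not needed.

For Theorem B, we represent $\mathcal M$ as a pullback of $\overline{\mathcal M}$ and a monoid of eventually affine sequences. Refinement and unperforation then reduce to the same properties of $\mathbb Z^+$ and to comparison in a totally ordered group.

Several ideas are borrowed.

- The statement of Lemma 1 is known from [B2, Corollary 4.2] and [APW, Lemma 2.1]. The use of a chain condition to obtain such cancellation laws is Brookfield's idea [B1, B2]. He also proved that joins exist in primely generated refinement monoids [B2].
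- Least differences and cancellation up to absorbed elements appear in Wehrung's work on positively ordered monoids [W].
- The step from joins to unperforation adapts the classical argument for lattice-ordered groups [Bi].
- The normal forms in Lemma 4 and, up to coordinates, the map $\pi$ of Section 3 occur in [AG]. Our sequences play the role of ranks in the algebras of matrix sequences in [AG2].

## 2. Proof of Theorem A

Until the last paragraph of this section, $M$ is a finitely generated refinement monoid, not assumed conical or antisymmetric. We use three elementary facts.

**Absorption.** If $e+x=e$ and $e\le c$, then $c+x=c$.

**Decomposition.** If $a\le b+c$, then $a=u+v$ with $u\le b$ and $v\le c$. To see this, refine an equation $a+w=b+c$.

**Minimality** (Dickson's lemma). Every nonempty $S\subseteq M$ has a *minimal* element $m$, meaning that $s\in S$ and $s\le m$ imply $m\le s$.

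Indeed, otherwise there is a sequence $s_1\ge s_2\ge\cdots$ with $s_i\not\le s_{i+1}$ for all $i$. Write each term as a combination of the generators. Every sequence in $\mathbb Z^+$ has a nondecreasing subsequence. Applying this to each coefficient in turn gives $i<j$ with $s_i\le s_j\le s_{i+1}$, a contradiction.

**Lemma 1** (cancellation up to absorbed elements).

(a) *If $a+c=b+c$, there are $x,y$ with $a+x=b+y$ and $c+x=c+y=c$.*

(b) *If $a+c\le b+c$, there is $y$ with $a\le b+y$ and $c+y=c$.*

*Proof.* (a) Choose $e$ minimal subject to $e\le c$ and $a+e=b+e$. Refine this equation:
$$a=d+a',\qquad b=d+b',\qquad e=a'+e'=b'+e'.$$
Then $e'\le e$ and $a+e'=d+e=b+e'$. By minimality, $e'=e+w$ for some $w$. Put $x=b'+w$ and $y=a'+w$. Then
$$a+x=d+a'+b'+w=b+y,\qquad e+x=b'+e'=e,\qquad e+y=a'+e'=e.$$
Absorption gives $c+x=c+y=c$.

(b) Write $(a+r)+c=b+c$ and apply (a). ∎

**Lemma 2** (least differences). *For all $a,b$ there is $d$ such that $a\le b+d$, and $d\le e$ whenever $a\le b+e$.*

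*Proof.* The set
$$S=\{d : a=m+d\text{ for some }m\le b\}$$
contains $a$. Choose $d$ minimal in $S$, and write $a=m+d$ and $b=m+r$. Clearly $a\le b+d$.

Suppose that $a\le b+e$, that is, $d+m\le(r+e)+m$. Lemma 1(b) gives $y$ with $m+y=m$ and $d\le(r+y)+e$. Decompose $d=u+v$ with $u\le r+y$ and $v\le e$. Then
$$a=(m+u)+v,\qquad m+u\le m+r+y=b.$$
Thus $v\in S$ and $v\le d$. By minimality, $d\le v\le e$. ∎

**Lemma 3** (joins). *Any $a_1,\dots,a_k\in M$ $(k\ge1)$ have an upper bound $s$ such that, for all $c,z\in M$,*
$$a_i+c\le z\ \text{ for all } i\quad\Longrightarrow\quad s+c\le z.\tag{1}$$

We call such an $s$ a *join* of the $a_i$.

*Proof.* By induction it suffices to treat two elements $a,b$. Take $d$ from Lemma 2. Then $s=b+d$ is an upper bound of $a$ and $b$. Suppose that $a+c\le z$ and $z=b+c+e$. Lemma 1(b) gives $y$ with $c+y=c$ and $a\le b+e+y$. Hence $d\le e+y$, and
$$s+c\le b+e+y+c=z.\qquad ∎$$

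**Separativity.** Let $2a=a+b=2b$. Lemma 1(a), applied to $a+a=b+a$, gives $y$ with $a=b+y$ and $a+y=a$. Thus $b\le a$, and by symmetry $a\le b$. Absorption gives $b+y=b$, so $a=b$.

**Interpolation.** If $a_i\le b_j$ for $i,j=1,2$, then a join of $a_1,a_2$ interpolates, by (1) with $c=0$.

**Unperforation.** Let $na\le nb$, and let $s$ be a join of the elements
$$w_i=ia+(n-1-i)b\qquad(0\le i\le n-1).$$
We have $w_i+a=w_{i+1}+b$ for $i<n-1$, and $w_{n-1}+a=na\le nb=w_0+b$. So $w_i+a\le s+b$ for every $i$. Also $w_i\le na+nb\le 2nb$. Two applications of (1) give
$$s+a\le s+b,\qquad s\le 2nb.$$
Therefore $a+kb\le(k+1)b$ holds for $k=2n$. Take the least $k\ge0$ for which it holds. If $k\ge1$, Lemma 1(b) gives $y$ with $b+y=b$ and
$$a+(k-1)b\le kb+y=kb,$$
contrary to the choice of $k$. So $k=0$, that is, $a\le b$.

**Passage to direct limits.** In a direct limit, finitely many elements, together with finitely many equations and inequalities among them, lift to a single stage. The conclusions above and those of Lemma 1(a) hold at that stage, and they are preserved by the map to the limit. Hence every tame refinement monoid is separative, is unperforated, has interpolation, and satisfies Lemma 1(a). If it is also stably finite, then $x=y=0$ in Lemma 1(a), so it is cancellative. This proves Theorem A. ∎

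## 3. Proof of Theorem B

### Two models

Order the group of integer polynomials $kt+r$ by their values at large $t$. This is a total order. Let $L$ be the monoid of nonnegative elements, and put
$$I=\{kt+r: k>0\}\subset L,\qquad F=(\mathbb Z^+)^2,\qquad B=F\sqcup I.$$
Define $\pi:B\to L$ to be the identity on $I$ and $(i,j)\mapsto i+j$ on $F$. Add two elements of $F$ as usual. If $u$ or $v$ lies in $I$, put $u+v=\pi(u)+\pi(v)\in I$.

A sum with a term in $I$ equals the sum of the $\pi$-values of its terms, however it is bracketed. So $B$ is a monoid, $F$ is an o-ideal, and $\pi$ is a surjective homomorphism. For $u\in B$ and $v\in I$,
$$\pi(u)=\pi(v)\ \Longrightarrow\ u=v,\qquad\qquad \pi(u)\le\pi(v)\ \Longrightarrow\ u\le v.\tag{2}$$
The first implication is clear. For the second, choose $w$ with $\pi(w)=\pi(v)-\pi(u)$ and apply the first to $u+w$.

The second model is the following submonoid of $B\times(\mathbb Z^+)^{\mathbb N}$:
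$$P=\{(u,f): f(l)=\pi(u)(l)\text{ for all sufficiently large }l\}.$$

**Lemma 4.** *$\overline{\mathcal M}\cong B$ and $\mathcal M\cong P$.*

*Proof.* The assignments $\bar y\mapsto(1,0)$, $\bar z\mapsto(0,1)$, $\bar x_n\mapsto t-n-1$ respect the relations of $\overline{\mathcal M}$. By those relations, each element can be written, for every large $n$, as
$$k\bar x_n+i\bar y+j\bar z\qquad\text{with } j=0\text{ if }k>0.$$
Its image is $(i,j)$ if $k=0$, and $k(t-n-1)+i$ if $k>0$. For fixed $n$ the image determines $k,i,j$, so the map is injective. Every element of $B$ has one of these forms for large $n$, so the map is surjective. We identify $\overline{\mathcal M}$ with $B$.

Let $\delta_n$ and $\chi_n$ be the indicator functions of $\{n\}$ and $\{l:l>n\}$, and let $\rho_n(l)=\max(l-n-1,0)$. Then $\chi_n=\chi_{n+1}+\delta_{n+1}$ and $\rho_n=\rho_{n+1}+\chi_{n+1}$. So there is a homomorphism $\mathcal M\to P$ with
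$$a_n\mapsto(0,\delta_n),\quad x_n\mapsto(\bar x_n,\rho_n),\quad y_n\mapsto(\bar y,\chi_n),\quad z_n\mapsto(\bar z,\chi_n).$$
By the relations, each element of $\mathcal M$ can be written, for every large $n$, as
$$kx_n+iy_n+jz_n+\sum_{l=1}^n c_la_l\qquad\text{with } j=0\text{ if }k>0.$$
Its image is $(u,f)$, where $u=k\bar x_n+i\bar y+j\bar z$, $f(l)=c_l$ for $l\le n$, and $f(l)=\pi(u)(l)$ for $l>n$. Again, for fixed $n$ the image determines the coefficients, and every element of $P$ has this form for large $n$. ∎

It remains to check the assertions of Theorem B for $B$ and $P$.

### Refinement

Let $u_1+u_2=v_1+v_2$ in $B$. If this sum lies in $F$, then so do all four terms, and we refine coordinatewise in $\mathbb Z^+$.

Otherwise, number the terms so that $\pi(u_1)\le\pi(u_2)$ and $\pi(v_2)\le\pi(v_1)$. Then $u_2,v_1\in I$ and $2\pi(u_1)\le\pi(u_1+u_2)\le2\pi(v_1)$. By (2), $v_1=u_1+w$ for some $w$. It follows that $\pi(u_2)=\pi(w+v_2)$, so $u_2=w+v_2$ by (2). Thus
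$$\begin{pmatrix}u_1&0\\ w&v_2\end{pmatrix}$$
is a refinement.

Now let $(u_1,f_1)+(u_2,f_2)=(v_1,g_1)+(v_2,g_2)$ in $P$. Take a refinement $(w_{ij})$ of the first coordinates. For large $l$, the integers $h_{ij}(l)=\pi(w_{ij})(l)$ are nonnegative and refine
$$f_1(l)+f_2(l)=g_1(l)+g_2(l).$$
For each of the finitely many other $l$, let $(h_{ij}(l))$ be any refinement of this equation in $\mathbb Z^+$. The pairs $(w_{ij},h_{ij})$ form a refinement in $P$.

### Unperforation

Let $nu\le nv$ in $B$. If $v\in I$, then $\pi(u)\le\pi(v)$, so $u\le v$ by (2). If $v\in F$, the inequality holds within the o-ideal $F=(\mathbb Z^+)^2$, and again $u\le v$.

If $n(u,f)\le n(v,g)$ in $P$, then $u+w=v$ for some $w\in B$, and $f\le g$ pointwise. The pair $(w,g-f)$ lies in $P$, so $(u,f)\le(v,g)$.

### Finiteness properties and wildness

Consider the homomorphisms $\pi:B\to L$ and $P\to(\mathbb Z^+)^{\mathbb N}$, $(u,f)\mapsto f$. Each sends only $0$ to $0$, and each has a conical cancellative target. So $B$ and $P$ are conical and stably finite, and hence antisymmetric. They are separative, because $2a=2b$ gives $a\le b\le a$ by unperforation.

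If all multiples of $(u,f)\in P$ lie below one element, then $f=0$, and hence $u=0$. So $P$ is archimedean. In $B$ we have $\bar x_0=\bar x_n+n\bar y$ for all $n$, so $B$ is not archimedean.

The models show that $\bar y\ne\bar z$ and $y_0\ne z_0$. By the first defining relation of each monoid, neither is cancellative. Both are stably finite, so both are wild by Theorem A.

### Ideals

The projection $q:P\to B$ is onto, since $u$ lifts to $(u,f)$ with $f(l)=\max(\pi(u)(l),0)$. Put $J_1=q^{-1}(0)$ and $J_2=q^{-1}(F)$. These are o-ideals. The first consists of the pairs $(0,f)$ with $f$ finitely supported, so $J_1\cong(\mathbb Z^+)^{(\mathbb N)}$.

If $(u,f)$ and $(u,g)$ lie in $P$, then $f$ and $g$ differ in finitely many places. Adding suitable elements of $J_1$ turns both pairs into $(u,\max(f,g))$. Hence $q$ induces isomorphisms $P/J_1\cong B$ and $J_2/J_1\cong F=(\mathbb Z^+)^2$.

Let $\sigma(u)$ be the coefficient of $t$ in $\pi(u)$. Then $\sigma:B\to\mathbb Z^+$ is a surjective homomorphism that vanishes on $F$. Two elements with the same $\sigma$-value either both lie in $F$ or differ by a multiple of $\bar y$. Hence $B/F\cong\mathbb Z^+$, and
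$$P/J_2\cong(P/J_1)/(J_2/J_1)\cong B/F\cong\mathbb Z^+.$$
This proves Theorem B. ∎
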